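\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Doubly random polytopes at every sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A doubly random polytope $Q$ is obtained by intersecting $m$ random half-spaces tangent to the unit sphere in $\R^d$, keeping each vertex of the intersection with probability $p$, and taking the convex hull. Newman bounded the expected number of facets by $O(m)$ for $p>1-1/(8(d-1))$ and suggested that this holds for every fixed $p$. We prove that whenever $pm\to\infty$ the number of $k$-faces of $Q$ is asymptotic to $\varphi_k(p)\,pm$, where $\varphi_k$ is positive and continuous on $[0,1]$. In the same range we find the order of the Hausdorff distance from $Q$ to the unit ball. For vertices sampled from an arbitrary simple polytope of dimension $d\ge4$, we show that linear complexity fails beyond a threshold, which lies at $1-p=(1+O(\log d/d))/d$.\\

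\noindent
Keywords: random polytopes, simple polytopes, Poisson--Voronoi tessellations, percolation
\end{abstract}

\maketitle

\section{Introduction}

The convex hull of independent random points on a sphere is simplicial, and its polar is simple. Following a proposal of Joswig, Newman \cite{Newman} studied a two-step model that produces polytopes of neither kind. Write $P\sim P_1(d,m)$ for the convex hull of $m$ independent uniform points on the unit sphere in $\R^d$. For a polytope $P$, write $Q\sim\B(P,p)$ for the convex hull of a random set of vertices of $P$, in which each vertex is kept independently with probability $p$ and deleted with probability $q=1-p$. The \emph{doubly random polytope} $Q\sim P_2(d,m,p)$ is $Q\sim\B(P^\circ,p)$, where $P^\circ$ is the polar of $P\sim P_1(d,m)$.

The first step is well understood. Let $f_k$ denote the number of $k$-dimensional faces. We will use the following theorem of Buchta, M\"uller, and Tichy.

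\begin{theorem}[\cite{BMT}]\label{BMT}
Let $d\ge2$ be fixed and $P\sim P_1(d,m)$. Then $\E f_{d-1}(P)=(F(d)+o(1))m$, where
\[F(d)=\frac2d\gamma_{(d-1)^2}\gamma_{d-1}^{-(d-1)},\qquad \gamma_0=\frac12,\qquad \gamma_{j+1}=\frac1{2\pi(j+1)\gamma_j}.\]
In particular $F(2)=1$ and $F(3)=2$.
\end{theorem}

The whole expected $f$-vector of $P_1(d,m)$ was found by Kabluchko, Th\"ale, and Zaporozhets \cite{KTZ}, and central limit theorems were proved by Reitzner and Sonnleitner \cite{RS}.

Less is known about the second step, where deleting vertices can create many facets. The main theorem of \cite{Newman} bounds $\E f_{d-1}(Q)$ by $O(m)$ when $q<1/(8(d-1))$. It is deduced from a bound for simple polytopes that satisfy a nondegeneracy hypothesis. One motivation is to construct \emph{slender} families, in which $f_{d-1}/f_0$ stays between two positive constants depending only on $d$. Newman suggests that linear complexity should hold for every fixed $p$, and asks which $p$ maximizes the complexity. We are not aware of later progress on these questions. The closest results concern other point sets. Boissonnat, Devillers, Dutta, and Glisse \cite{BDDG} show that a random subset of an $\epsilon$-net in a flat torus has a Delaunay triangulation of linear expected size, and Calka and Yukich \cite{CY} treat independently perturbed points of a sphere. The vertices of $P^\circ$ are neither well separated nor independent.

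Here we find the asymptotic $f$-vector of $P_2(d,m,p)$ in the whole range in which the number of vertices tends to infinity. We also show that the linear bound for all $p$ cannot be extended to all simple polytopes.

\section{Results}

Our main result allows $p$ to depend on $m$ in an arbitrary way.

\begin{theorem}\label{main}
For $d\ge2$ and $0\le k\le d-1$ there are a constant $C_d$ and a continuous function $\varphi_k=\varphi_{d,k}\colon[0,1]\to(0,\infty)$ such that the following hold for $Q\sim P_2(d,m,p)$.
\begin{enumerate}
\item[(a)] If $pm\ge1$, then $\E f_k(Q)\le C_d\,pm$ and $\Var f_k(Q)\le C_d\,pm$.
\item[(b)] If $p=p(m)$ and $pm\to\infty$, then
\[\E f_k(Q)=(\varphi_k(p)+o(1))\,pm,\]
and $f_k(Q)/(\varphi_k(p)pm)\to1$ in probability.
\item[(c)] We have $\varphi_0\equiv F(d)$, $\varphi_{d-1}(0)=F(d)^2$, and $\varphi_{d-1}(1)=1$.
\end{enumerate}
\end{theorem}

Thus with high probability (that is, with probability tending to $1$) the ratio $f_{d-1}(Q)/f_0(Q)$ lies between two positive constants that do not depend on $p$. In dimension three we can compute the limit and answer the question about the maximizing $p$.

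\begin{theorem}\label{three}
Let $d=3$, and let $N$ be the number of sides of the typical cell of the planar Poisson--Voronoi tessellation. For fixed $p$,
\[\lim_{m\to\infty}\frac{\E f_2(Q)}m=\E\min\{\Bin(N,p),3\}-2p .\]
This function of $p$ is strictly concave. Its maximum is attained at the unique $p_0\in(0,1)$ with $\E\big[N\Pr(\Bin(N-1,p_0)\le2\mid N)\big]=2$.
\end{theorem}

Next we replace $P^\circ$ by an arbitrary simple polytope. The following bound enlarges the range of $q$ in \cite[Theorem 8]{Newman} by a factor of $8$. It also removes the hypothesis that $d+2$ vertices lie on a hyperplane only if they lie on a facet. That hypothesis is restrictive for $d\ge4$, since five vertices of a $2$-face and any $d-3$ other vertices always lie on a hyperplane.

\begin{theorem}\label{sub}
Let $P$ be a simple $d$-polytope with $m$ facets and $n$ vertices. If $q<1/(d-1)$, then $Q\sim\B(P,p)$ satisfies
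\[\E f_{d-1}(Q)\le m+nq\left(p^d+\frac{C_d\,q}{(1-(d-1)q)^d}\right).\]
\end{theorem}

For $d\le3$ Euler's formula gives a linear bound for all $q$. In higher dimensions some restriction on $q$ is necessary.

\begin{theorem}\label{super}
Let $d\ge4$ and $r=\lfloor d/2\rfloor$, and fix $q=(d-1)^{-\beta}$ with $0<\beta\le1$. Let $M(n)$ be the largest expected number of facets of $Q\sim\B(P,p)$ over simple $d$-polytopes $P$ with at most $n$ vertices. Then, as $n\to\infty$,
\[\Omega\big(n^{r-r\beta}\big)\le M(n)\le n^{r-(r-1)\beta+o(1)}.\]
\end{theorem}

Let $q_c(d)$ be the supremum of those $q<1$ for which the expected number of facets is $O(n)$ uniformly over simple $d$-polytopes. For $d\ge4$ the last two theorems give
\begin{equation}\label{qc}
\frac1{d-1}\le q_c(d)\le\frac{(d-1)^{1/\lfloor d/2\rfloor}}{d-1},
\end{equation}
so $q_c(d)=(1+O(\log d/d))/d$. For example, when $d\ge6$, keeping each vertex with probability $1/2$ can produce superlinearly many facets.

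Finally, the estimates behind Theorem \ref{main} determine how well $Q$ approximates the sphere. An upper bound was given in \cite[Theorem 5]{Newman} under the assumption $pm^{1/(d-1)}\to\infty$.

\begin{theorem}\label{hausdorff}
If $d\ge2$ is fixed and $pm\to\infty$, then with high probability the Hausdorff distance between $Q\sim P_2(d,m,p)$ and the unit ball is
\[\Theta\left(\Big(\frac{\log(pm)}{pm}\Big)^{2/(d-1)}\right).\]
\end{theorem}

\section{Complexity in all regimes}\label{sec:all}

We show that the faces of $Q$ near a given direction are determined by a few nearby sampled vertices, uniformly in $p$, and then pass to a local limit. This follows the stabilization method of Penrose and Yukich \cite{PY}, with a parabolic rescaling in the spirit of \cite{CSY}. The use of the Efron--Stein inequality for random polytopes is due to Reitzner \cite{Reitzner}.

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. In this section $m>d$ and $pm\ge1$. There are two length scales,
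\[\delta=m^{-1/(d-1)}\quad\text{and}\quad\epsilon=(pm)^{-1/(d-1)},\qquad \delta\le\epsilon\le1.\]
Let $S$ be the unit sphere, $\omega$ its surface area, and $\mu$ the uniform probability measure on $S$. We write $\angle(x,y)$ for the angle between two nonzero vectors and $B(o,t)$ for the cone $\{x\ne0:\angle(o,x)\le t\}$. The measure of a cone is that of its intersection with $S$, so $\mu(B(o,t))$ has order $t^{d-1}$ for $t\le\pi$.

Let $X=\{X_1,\dots,X_m\}$ be the random points. Let $V$ be the vertex set of
\[P^\circ=\{y:\langle y,X_i\rangle\le1\text{ for all }i\},\]
and let $W\subseteq V$ be the sample, so that $Q=\conv W$. This makes sense even if $P^\circ$ is unbounded. Almost surely each vertex lies on exactly $d$ facets, so we may generate $W$ by attaching an independent coin to each $d$-subset of $\{1,\dots,m\}$. If $\dim Q<d$, we count $Q$ among its own faces. Every face that we count is then the set of maximizers of $\langle\cdot,u\rangle$ for some $u\in S$.

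For a finite set $A$ let $g_A(x)=\min_{a\in A}\angle(x,a)$, with $g_\emptyset=\pi$. This function is $1$-Lipschitz with respect to the angle. For $|v|\ge1$ put $\rho(v)=\arccos(1/|v|)$. A vertex $v\in V$ has $\max_i\langle v,X_i\rangle=1$, and so
\begin{equation}\label{rho}
\rho(v)=g_X(v).
\end{equation}
The $d$ points of $X$ that determine $v$ are at angle exactly $\rho(v)$ from it.

We begin by showing that neither $X$ nor $W$ has large holes.

\begin{claim}\label{holes}
For $o\in S$, $t>0$, and $\lambda\ge1$,
\[\Pr\Big(\max_{B(o,\lambda t)}g_X>t\Big)\le C\lambda^{d-1}e^{-cmt^{d-1}},\qquad \Pr\Big(\max_{B(o,\lambda t)}g_W>t\Big)\le C\lambda^{d-1}e^{-cpmt^{d-1}}.\]
\end{claim}

\begin{proof}
We may assume $t<\pi$. Since $B(o,\lambda t)$ is covered by $C\lambda^{d-1}$ cones of angle $t/2$, it is enough to prove each bound at a single point $x$. For $X$ we have $\Pr(g_X(x)>t)=(1-\mu(B(x,t)))^m$, which gives the first bound.

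By the first bound and Chernoff's inequality, outside an event of probability $Ce^{-cmt^{d-1}}$ we have $g_X\le t/10$ on $B(x,t)$ and $|X\cap B(x,t/2)|\ge cmt^{d-1}$. Assume this, and let $X_i\in B(x,t/2)$. Every point $y$ of the facet of $P^\circ$ tangent at $X_i$ satisfies $\angle(y,X_i)=g_X(y)$, so no such point has $\angle(y,X_i)=t/5$. The facet is convex and contains $X_i$, so it lies in $B(X_i,t/5)$. It is therefore bounded and has a vertex in $B(x,t)$. Each vertex is on $d$ facets, so $|V\cap B(x,t)|\ge cmt^{d-1}$. The conditional probability that none of these vertices is sampled is at most $e^{-cpmt^{d-1}}$.
\end{proof}

In particular $P^\circ$ is bounded outside an event of probability $Ce^{-cm}$, so Theorem \ref{BMT} gives $\E|V|=(F(d)+o(1))m$. Similarly $\dim Q=d$ outside an event of probability $Ce^{-cpm}$.

Say that a random angle $T$ \emph{has scale} $a$ if $\Pr(T\ge\ell a)\le Ce^{-c\ell}$ for all $\ell\ge0$. Fix $o\in S$ and put
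\[R_A=\max_{x\in S}\Big(g_A(x)-\frac{\angle(o,x)}{10}\Big).\]
If $R_A>t$, then for some integer $i\ge1$ the function $g_A$ exceeds $it$ somewhere on $B(o,10it)$. Summing Claim \ref{holes} over $i$ shows that $R_X$ has scale $\delta$ and that $R_W$ has scale $\epsilon$.

Call a nonnegative random variable \emph{tame} if, for every $j$, its $L^j$ norm is at most a constant $C_j$ depending only on $d$ and $j$. Sums and products of tame variables are tame.

\begin{claim}\label{tame}
If $T$ has scale $\delta$, then $|X\cap B(o,T)|$ is tame. If $T$ has scale $\epsilon$, then $|W\cap B(o,T)|$ is tame. Here $T$ may depend on $X$ and $W$.
\end{claim}

\begin{proof}
Suppose that $T$ has scale $a$, and that $n(t)$ is a nondecreasing random count with $\|n(\ell a)\|_j\le C_j\ell^{d-1}$ for all integers $j,\ell\ge1$. Then $n(T)$ is tame, because
\[\E\, n(T)^j\le\sum_{\ell\ge1}\|n(\ell a)\|_{2j}^j\,\Pr(T\ge(\ell-1)a)^{1/2}.\]
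The standard bound $\|\Bin(n,x)\|_j\le C_j(1+nx)$ now gives the first statement.

By \eqref{rho}, a vertex in $B(o,\delta)$ is determined by $d$ points of $X\cap B(o,g_X(o)+2\delta)$. Hence $|V\cap B(o,\delta)|$ is tame. Covering $B(o,\ell\epsilon)$ by $C\ell^{d-1}/p$ cones of angle $\delta$, we see that $|V\cap B(o,\ell\epsilon)|$ has $L^j$ norm at most $C_j\ell^{d-1}/p$. The binomial bound, applied conditionally on $X$, shows that $|W\cap B(o,\ell\epsilon)|$ has $L^j$ norm at most $C_j\ell^{d-1}$. The second statement follows.
\end{proof}

The next lemma localizes the faces, with no assumption of general position. Call a finite set $A$ of vectors of length at least $1$ \emph{$R$-regular} if $R_A\le R$ and $\rho(v)\le R+\angle(o,v)/10$ for all $v\in A$.

\begin{lemma}\label{local}
Let $A$ and $A'$ be $R$-regular sets, possibly equal, and let $u\in S$. If $v$ maximizes $\langle\cdot,u\rangle$ over $A$ and $v'$ maximizes it over $A'$, then $\angle(o,v')\le2\angle(o,v)+9R$.
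\end{lemma}

\begin{proof}
We first check that $\angle(u,v)\le\rho(v)+2g_A(u)$. This is clear if $g_A(u)\ge\pi/2$. Otherwise, comparing $v$ with the point of $A$ nearest in angle to $u$ gives $\langle v,u\rangle\ge\cos g_A(u)$, and so
\[\cos\angle(u,v)\ge\cos\rho(v)\cos g_A(u)\ge\cos(\rho(v)+g_A(u)).\]
Now let $a$, $b$, $b'$ be the angles from $o$ to $u$, $v$, $v'$. Regularity gives $|a-b|\le3R+(b+2a)/10$, and the same holds for $b'$. Hence $8a\le11b+30R$ and $9b'\le12a+30R$, which imply $b'\le2b+9R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\xi(v,A)$ be the sum of $1/f_0(\sigma)$ over the $k$-faces $\sigma$ of $\conv A$ that have $v$ as a vertex. Then $f_k(Q)=\sum_{v\in W}\xi(v,W)$. By rotation invariance,
\begin{equation}\label{average}
\E f_k(Q)=\frac{\E Y}{\mu(B(o,\epsilon))},\qquad\text{where }Y=\sum_{v\in W\cap B(o,\epsilon)}\xi(v,W).
\end{equation}
The angle $R=\max\{\epsilon,R_X,R_W\}$ has scale $\epsilon$, and $W$ is $R$-regular by \eqref{rho}. By Lemma \ref{local}, a face with one vertex in $B(o,\epsilon)$ has all its vertices in $B(o,11R)$. A $k$-face is determined by $k+1\le d$ of its vertices, so $Y\le|W\cap B(o,11R)|^d$. Thus $Y$ is tame, and $\E f_k(Q)\le Cpm$.

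For the variance we use the Efron--Stein inequality in the form of \cite[Theorem 3.1]{BLM}. If $Z$ is a square-integrable function of independent variables $U_1,\dots,U_m$, and $Z_i$ is any square-integrable function of $(U_j)_{j\ne i}$, then $\Var Z\le\sum_i\E(Z-Z_i)^2$. Let $U_i$ consist of $X_i$ and the coins of the $d$-sets with largest element $i$. Let $Z_i$ be computed in the model with $X_i$ removed and the same coins. We mark the model with $X_m$ removed by a prime. By symmetry,
\begin{equation}\label{ES}
\Var f_k(Q)\le m\,\E\big(f_k(Q)-f_k(Q')\big)^2.
\end{equation}

Take $o=X_m$, which is independent of the primed model, and put $T=R_{X'}$ and $D=V\triangle V'$. Every $v\in D$ has $\langle v,o\rangle\ge1$, and therefore
\[\angle(o,v)\le\rho(v)\le g_{X'}(v)\le T+\angle(o,v)/10.\]
It follows that
\begin{equation}\label{D}
\angle(o,v)\le\rho(v)\le2T\qquad\text{for all }v\in D.
\end{equation}
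Hence $|D|\le(1+|X'\cap B(o,4T)|)^d$, and $|D|$ is tame.

Let $W_0=W'\setminus D=W\setminus D$, and put $R_0=\max\{T,R_{W_0}\}$ and $R'=\max\{T,R_{W'}\}$. We claim that $R_0\le6R'$. For this we may assume $4R'\le\pi$. If $\angle(o,x)\ge4R'$, then the point of $W'$ nearest to $x$ is at angle at least $\frac9{10}\angle(o,x)-R'>2T$ from $o$. It belongs to $W_0$ by \eqref{D}, so $g_{W_0}(x)=g_{W'}(x)$. Any other $x$ is within $4R'$ of a point at angle exactly $4R'$ from $o$, so $g_{W_0}(x)\le4R'+\frac{14}{10}R'$. This proves the claim.

Both $W$ and $W'$ are $R_0$-regular. Let $\sigma$ be a $k$-face of exactly one of $Q$ and $Q'$, exposed by $u\in S$. We show that its vertices lie in $B(o,13R_0)$. If $W_0$ is empty, then $R_0\ge\pi$ and this is trivial. Otherwise the sets of maximizers of $\langle\cdot,u\rangle$ over $W$ and over $W'$ are nonempty and different, so one of them contains a point of $D\subseteq B(o,2R_0)$, and Lemma \ref{local} applies. Consequently
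\[|f_k(Q)-f_k(Q')|\le\Delta:=\big(|D|+|W_0\cap B(o,13R_0)|\big)^d\le\big(|D|+|W'\cap B(o,78R')|\big)^d.\]
So $\Delta$ is tame, and it is a function of $X$ and $W_0$ alone. Given $X$ and $W_0$, the coins of $D$ still have their original distribution, and $Q=Q'$ unless some vertex of $D$ is sampled. Thus
\[\E\big(f_k(Q)-f_k(Q')\big)^2\le p\,\E\big(|D|\Delta^2\big)\le Cp,\]
and \eqref{ES} completes the proof.
\end{proof}

The same application of the Efron--Stein inequality shows that, for every Borel cone $K$,
\begin{equation}\label{varV}
\Var|V\cap K|\le m\,\E\big(|D|\,|D\cap K|\big)=m\mu(K)\,\E|D|^2\le Cm\mu(K).
\end{equation}
The equality holds by rotation invariance. We now turn to the local limit.

\begin{lemma}\label{limit}
Along any sequence of parameters with $pm\to\infty$ and $p\to p_*\in[0,1]$, the ratio $\E f_k(Q)/(pm)$ converges to a limit $\varphi_k(p_*)$ that depends only on $d$, $k$, and $p_*$. Moreover $\varphi_{d-1}(0)=F(d)^2$.
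\end{lemma}

\begin{proof}
Since $pm\,\mu(B(o,\epsilon))$ tends to a positive constant, by \eqref{average} it suffices to study $\E Y$. Take $o=(0,\dots,0,-1)$, write $y=(\bar y,y_d)$, and define
\[\Pi(y)=\left(\frac{2\bar y}{\epsilon(1-y_d)},\ \frac{4(1+y_d)}{\epsilon^2(1-y_d)}\right)\in\R^{d-1}\times\R.\]
This is a projective bijection from $\{y_d<1\}$ onto $\R^{d-1}\times(-4/\epsilon^2,\infty)$, so it preserves the faces of polytopes in that half-space. If $\Pi(y)=(a,z)$ and $\Pi(x)=(a',z')$, then
\begin{equation}\label{polarity}
z+z'-2\langle a,a'\rangle=\frac{8(1-\langle x,y\rangle)}{\epsilon^2(1-x_d)(1-y_d)}.
\end{equation}
A point $x\in S$ is mapped to $(\alpha(x),|\alpha(x)|^2)$, where $\alpha$ is stereographic projection scaled by $1/\epsilon$. A point $v$ with $|v|\ge1$ and $\theta=\angle(o,v)$ is mapped to $(a,|a|^2-s^2)$, where
\begin{equation}\label{as}
|a|=\frac{2\sin\theta}{\epsilon(\cos\theta+\cos\rho(v))},\qquad s=\frac{2\sin\rho(v)}{\epsilon(\cos\theta+\cos\rho(v))},\qquad |a|+s=\frac2\epsilon\tan\frac{\theta+\rho(v)}2.
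\end{equation}
By \eqref{polarity}, $1-\langle x,v\rangle$ has the same sign as $|\alpha(x)-a|-s$.

Fix $L>1$, let $\Omega_L$ be the open ball of radius $L$ about the origin of $\R^{d-1}$, and put
\[W_L=\{v\in W:\angle(o,v)+\rho(v)<2\arctan(\epsilon L/2)\},\qquad Z_L=\Pi(W_L).\]
Once $\epsilon L<2$, the formulas above give an exact description of $Z_L$. List the closed balls in $\Omega_L$ that have $d$ points of $\alpha(X)$ on their boundary and none in their interior. Keep each independently with probability $p$. For each ball kept, with center $a$ and radius $s$, record the point $(a,|a|^2-s^2)$.

For a finite set $Z$, let $\Psi(Z)$ be the sum of $\xi((a,z),Z)$ over the points $(a,z)\in Z$ with $|a|\le1$. We claim that
\begin{equation}\label{window}
\limsup\ \Pr\big(Y\ne\Psi(Z_L)\big)\le Ce^{-cL}.
\end{equation}
Let $R=\max\{\epsilon,R_X,R_W\}$ as before. Every $v\in W\cap B(o,11R)$ has $\angle(o,v)+\rho(v)\le14R$. So if $R\le\epsilon L/15$ and $\epsilon$ is small, then $W_L$ contains $W\cap B(o,11R)$. In that case let $v\in W\cap B(o,\epsilon)$. The edges and $k$-faces of $Q$ at $v$ have all their vertices in $W_L$. Hence $Q$ and $\conv W_L$ have the same tangent cone at $v$ and the same $k$-faces through $v$, and $\xi(v,W)=\xi(\Pi(v),Z_L)$. By \eqref{as}, the conditions $\angle(o,v)\le\epsilon$ and $|a|\le1$ agree on $W_L$ outside a deterministic cone of measure $o(\epsilon^{d-1})$. The expected number of points of $W$ in that cone is $o(1)$. Since $R$ has scale $\epsilon$, this proves \eqref{window}.

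Next we show that $\Psi(Z_L)$ converges in distribution, to a limit that depends on the sequence only through $p_*$.

Suppose that $p_*>0$. The number of points of $\alpha(X)$ in $\Omega_L$ is binomial with mean tending to $\vol(\Omega_L)/(p_*\omega)$. Given their number, these points are independent, with a density that converges uniformly to a constant. So $\alpha(X)\cap\Omega_L$ converges in total variation to a Poisson process of intensity $1/(p_*\omega)$ on $\Omega_L$. By the description above, $Z_L$ and $\Psi(Z_L)$ also converge in total variation.

Suppose that $p_*=0$, and extend $\alpha$ by $\alpha(v)=\alpha(v/|v|)$. For a bounded Borel set $A\subset\R^{d-1}$ let $n_A$ be the number of $v\in V$ with $\alpha(v)\in A$. Rotation invariance gives $\E(pn_A)\to F(d)\vol(A)/\omega$, and \eqref{varV} gives $\Var(pn_A)=O(p)\to0$. Given $X$, the numbers of sampled vertices over disjoint sets $A$ are independent with laws $\Bin(n_A,p)$. Therefore $\alpha(W)$ converges in distribution to a Poisson process $\zeta$ of intensity $F(d)/\omega$. Since $m\epsilon^{d-1}=1/p\to\infty$, Claim \ref{holes} shows that $\epsilon^{-1}\max_{B(o,\epsilon L)}g_X\to0$ in probability. By \eqref{rho} and \eqref{as}, $Z_L$ converges in distribution to
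\[\{(a,|a|^2):a\in\zeta\cap\Omega_L\}.\]
Almost surely this set is in general position and has no point with $|a|=1$. So $\Psi$ is unchanged by small perturbations of it, and $\Psi(Z_L)$ converges in distribution.

In both cases $\E\min\{\Psi(Z_L),L\}$ has a limit $y_L(p_*)$. As $Y$ is tame, \eqref{window} gives
\[\limsup|\E Y-y_L(p_*)|\le C/L+CLe^{-cL}.\]
Letting $L\to\infty$ shows that $\E Y$ converges, to $\lim_Ly_L(p_*)$.

For the last statement, let $p\to0$ and replace $W$ by a set $\widetilde W$ of $\lfloor F(d)pm\rfloor$ independent uniform points of $S$. This set satisfies the estimates for $W$ in Claims \ref{holes} and \ref{tame}, it has $\rho=0$, and $\alpha(\widetilde W)$ converges to the same process $\zeta$. The same proof therefore shows that $\E f_k(\conv\widetilde W)/(pm)\to\varphi_k(0)$. For $k=d-1$ this limit is $F(d)^2$ by Theorem \ref{BMT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
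Let $p_i\to p_*$ in $[0,1]$. By Lemma \ref{limit} we can choose parameters $(m_i,p_i')$ with $|p_i'-p_i|<1/i$ and $p_i'm_i>i$ for which $\E f_k(Q)/(p_i'm_i)$ is within $1/i$ of $\varphi_k(p_i)$. Applying the lemma to this new sequence gives $\varphi_k(p_i)\to\varphi_k(p_*)$. So $\varphi_k$ is continuous. The formula for the expectation follows by passing to subsequences along which $p(m)$ converges.

To see that $\varphi_k>0$, put $n_1=|W\cap B(o,\epsilon)|$ and $n_2=|W\cap B(o,11R)|$. Both are tame, and $\E n_1\ge c$ when $pm$ is large. If $\dim Q=d$, then each vertex lies on a $k$-face, so $n_1\le Yn_2$ and hence $n_1^2\le Yn_2^2$. Since $\dim Q=d$ with high probability, the Cauchy--Schwarz inequality gives $\E n_1-o(1)\le(\E Y)^{1/2}(\E n_2^2)^{1/2}$. So $\E Y$ is bounded away from $0$.

Convergence in probability now follows from (a) and Chebyshev's inequality. Finally, $\E f_0(Q)=p\,\E|V|$, and for $p=1$ the polytope $Q$ has $m$ facets whenever $P^\circ$ is bounded. Together with Lemma \ref{limit} this gives (c).
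\end{proof}

In dimension three the facets can be counted by Euler's formula, once we know which of them are triangles.

\begin{claim}\label{generic}
Let $d=3$. Almost surely, any four coplanar vertices of $P^\circ$ lie on a common facet.
\end{claim}

\begin{proof}
The four vertices correspond to four triples of points of $X$. If some $X_i$ belongs to three of the triples, then three of the vertices span the plane of its facet, and the fourth lies on that facet too.

So fix four triples of indices in which each index occurs at most twice. If they use $n$ indices, then exactly $2n-12$ indices occur once. Coplanarity of the vertices means that the four distinct planes spanned by the triples have a common point in projective space. Such quadruples of planes form a semialgebraic set of dimension $11$. Given the planes, a point that occurs once lies on a given circle, and a point that occurs twice has at most two possible positions. The configurations in question therefore form a set of dimension at most $11+(2n-12)<2n$ in the product of $n$ spheres, and this set has measure zero.
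\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $p>0$. Let the facet of $P^\circ$ tangent at $X_i$ have $N_i$ vertices, of which $N_i^*$ are sampled. Suppose that $\dim Q=3$. By Claim \ref{generic}, the facets of $Q$ that are not triangles come exactly from the indices with $N_i^*\ge4$. Euler's formula gives $2f_0(Q)-4=f_2(Q)+\sum_i\max\{N_i^*-3,0\}$. Since $\sum_iN_i^*=3f_0(Q)$,
\[f_2(Q)=\sum_{i=1}^m\min\{N_i^*,3\}-f_0(Q)-4.\]
As $\E f_0(Q)=(2+o(1))pm$, the formula follows once we know that $N_m\to N$ in distribution.

Rotate $X_m$ to $o$ and use the map $\Pi$ with $\delta$ in place of $\epsilon$. By \eqref{D}, outside an event of probability $Ce^{-cL}+o(1)$, the number $N_m$ counts the discs in $\Omega_L$ that have $0$ and two points of $\alpha(X')$ on their boundary and no point inside. The process $\alpha(X')\cap\Omega_L$ converges in total variation to a homogeneous Poisson process. For that process the number of such discs increases, as $L\to\infty$, to the number of vertices of the Voronoi cell of an added point at $0$. This number is distributed as $N$.

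Recall that $\E N=6$. The derivative of the limit with respect to $p$ is
\[\E\big[N\Pr(\Bin(N-1,p)\le2\mid N)\big]-2.\]
It is continuous and decreases strictly from $4$ to $3\Pr(N=3)-2$. The tessellation has two vertices per cell. No vertex lies on two triangular cells, and a positive proportion of vertices lie on none, since a nearly hexagonal patch occurs with positive probability. So $3\Pr(N=3)<2$, and the derivative has exactly one zero in $(0,1)$.
\end{proof}

\section{Complexity for general simple polytopes}

In this section $P$ is a fixed simple $d$-polytope with $m$ facets and $n$ vertices, so that $m\le n$, and $r=\lfloor d/2\rfloor$. We use McMullen's upper bound theorem \cite{McMullen} in the form that the convex hull of $t$ points of $\R^d$ has at most $Ct^r$ facets.

The connection with percolation, and the connectivity observation below, are due to Newman \cite{Newman}. Our gain comes from charging facets to whole clusters of deleted vertices instead of enumerating connected sets.

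\begin{proof}[Proof of Theorem \ref{sub}]
At most $m$ facets of $Q$ lie in facets of $P$. Let $\sigma$ be any other facet. The vertices of $P$ strictly beyond its hyperplane form a nonempty set of deleted vertices. This set is connected in the graph of $P$, because each of its elements has an increasing path to the top face. So it lies in one \emph{cluster} $K$, that is, in one component of the subgraph of deleted vertices.

Each vertex of $\sigma$ has an increasing edge and is therefore adjacent to $K$. All vertices outside $K$ and adjacent to it are sampled, so $\sigma$ is a face of their convex hull. Hence $K$ is charged with at most $C|K|^r$ facets, and with at most one if $|K|=1$. The expected number of clusters of size one is $nqp^d$. Writing $K(v)$ for the cluster of $v$, which is empty if $v$ is sampled, we obtain
\[\E f_{d-1}(Q)\le m+nqp^d+C\sum_v\sum_{t\ge1}(t+1)^{r-1}\Pr(|K(v)|=t+1).\]

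If $|K(v)|\ge2$, then $v$ and one of its $d$ neighbors are deleted. Starting from these two, explore the cluster by testing, one at a time, the untested neighbors of the deleted vertices found so far. Each vertex found calls for at most $d-1$ tests. So $|K(v)|\ge t+1$ requires at least $t-1$ deletions among the first $(d-1)t$ tests. With $\gamma=1-(d-1)q$, Hoeffding's inequality gives
\[\Pr(|K(v)|\ge t+1)\le dq^2\Pr\big(\Bin((d-1)t,q)\ge t-1\big)\le Cq^2e^{-c\gamma^2t}.\]
The sum over $t$ is therefore at most $Cq^2\gamma^{-2r}\le Cq^2\gamma^{-d}$.
\end{proof}

For the lower bound in Theorem \ref{super} we construct a polytope whose graph contains $r$ complete $(d-1)$-ary trees. For any choice of one leaf from each tree, some hyperplane cuts off the $r$ paths from the roots to these leaves and only a bounded number of other vertices.

To \emph{truncate} a vertex $v$ of a simple polyhedron is to choose a point in the relative interior of each edge at $v$ and cut along the hyperplane through these points. The result is simple. The vertex $v$ is replaced by the $d$ chosen points, which are pairwise adjacent, and all other vertices remain.

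We first build one tree. Put $b=d-1$, and for $y=(y_0,\dots,y_b)\in\R^d$ and $t\in\R$ let
\[\ell_t(y)=(t+1)y_0+\sum_{i=1}^{b-1}(t-i)y_i-ty_b.\]

\begin{lemma}\label{tree}
For every $h\ge0$, at most $2b^h$ truncations turn the orthant $\R^d_{\ge0}$ into a polyhedron whose vertices all satisfy $\sum_iy_i<1$ and which has $b^h$ disjoint pairs of vertices with the following property. For each pair $\{y,y'\}$ there is exactly one $t$ with $\ell_t(y)=\ell_t(y')$. For this $t$, at most $h+d$ vertices $x$ satisfy $\ell_t(x)\ge\ell_t(y)$, and none of them belongs to another pair.
\end{lemma}

\begin{proof}
We proceed in rounds. After $j$ rounds there are $b^j$ distinguished vertices, called leaves. Each leaf $v$ has a compact interval $I_v$ of positive length and a set $E_v$ of $j$ vertices that are not leaves, such that:
\begin{enumerate}
\item[(i)] the edge directions $z_0,\dots,z_b$ at $v$ can be numbered so that the affine functions $t\mapsto\ell_t(z_i)$, $1\le i\le b$, are negative on $I_v$ and pairwise not proportional;
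\item[(ii)] $\ell_t(x)<\ell_t(v)$ for all $t\in I_v$ and all vertices $x\notin E_v\cup\{v\}$.
\end{enumerate}
For $j=0$ the origin is the only leaf, with interval $[1/3,2/3]$.

To perform a round, let $t_v$ be the midpoint of $I_v$, and scale $z_1,\dots,z_b$ so that
\[\ell_t(z_i)=-1+\kappa_i(t-t_v).\]
By (i) the $\kappa_i$ are distinct. For small $\tau>0$ put $\psi_i(t)=(1+\tau\kappa_i^2)\ell_t(z_i)$. At $t=t_v+2\tau\kappa_i$,
\[\psi_i(t)-\psi_{i'}(t)=\tau(\kappa_i-\kappa_{i'})^2+O(\tau^2).\]
So we can fix $\tau$ such that each $\psi_i$ is strictly larger than all the others on a compact subinterval $I_i\subset I_v$ of positive length. Now truncate every leaf $v$ at the points
\[v_0=v+\eta z_0,\qquad v_i=v+\eta(1+\tau\kappa_i^2)z_i\quad(1\le i\le b),\]
where $\eta>0$ is small. The new leaves are the points $v_1,\dots,v_b$, with $I_{v_i}=I_i$ and $E_{v_i}=E_v\cup\{v_0\}$.

Each new vertex is within $O(\eta)$ of the leaf it replaces, and by compactness the old inequalities (ii) hold with a positive margin. Together with the choice of $I_i$, this gives (ii) for small $\eta$. The condition $\sum_iy_i<1$ also persists. For (i), use the edge directions $z_i$ and $v_{i'}-v_i$, $i'\notin\{0,i\}$, at $v_i$. Up to positive factors they give the functions $\psi_i$ and $\psi_{i'}-\psi_i$, which are negative on $I_i$. The function $\psi_{i'}-\psi_i$ is not proportional to $\psi_i$, because $\psi_{i'}$ is not. If $\psi_{i'}-\psi_i$ and $\psi_{i''}-\psi_i$ were proportional, then one of $\psi_i,\psi_{i'},\psi_{i''}$ would be a convex combination of the other two and could never be strictly the largest. This proves (i).

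After $h$ rounds, truncate every leaf $v$ once more in the same way but with $\tau=0$, and take the pair $\{v_1,v_2\}$. Since $\kappa_1\ne\kappa_2$, the equation $\ell_t(v_1)=\ell_t(v_2)$ holds exactly at $t=t_v$. For this $t$ and small $\eta$, all vertices outside $E_v\cup\{v_0,\dots,v_b\}$ have a smaller value, by (ii). We have made $1+b+\dots+b^h\le2b^h$ truncations.
\end{proof}

We now place $r$ copies of this tree in one polytope, in such a way that their parameters $t$ can be chosen independently.

\begin{lemma}\label{forest}
Let $d\ge4$. For every $h$ there is a simple $d$-polytope with at most $Cb^h$ vertices and with $b^{rh}$ distinct oriented hyperplanes, each spanned by vertices and having at most $rh+C$ vertices on its positive side.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis, and let $\chi(x)=\frac54-\sum_ix_i$. If $d=2r$, start from the cube $[0,1]^d$. If $d=2r+1$, start from $[0,1]^{2r}\times[0,\frac54]$, and let $w$ be its vertex $\frac54e_d$. For even $d$, all mentions of $w$ are to be ignored.

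For $1\le j\le r$ let $j^+$ be the cyclic successor of $j$ in $\{1,\dots,r\}$. Truncate the vertex $e_j$ at the points
\[a_j=e_j+\tfrac14e_{j^+},\qquad a_j'=e_j+\tfrac14e_{r+j},\qquad\tfrac23e_j,\qquad e_j+\tfrac13e_i\quad(i\ne j,\,j^+,\,r+j).\]
The points $a_1,a_1',\dots,a_r,a_r',w$ form a basis of $\R^d$, and $\chi$ vanishes on them. One edge at $a_j$ leads to $a_j'$. The function $\chi$ increases along the edge from $a_j$ to $\frac23e_j$ and decreases along the remaining $b-1$ edges at $a_j$. So we can choose direction vectors $z_{j,0},\dots,z_{j,b-1}$ for the edges other than $[a_j,a_j']$ with
\[\chi(a_j+z_{j,0})=1,\qquad\chi(a_j+z_{j,i})=-i\quad(1\le i\le b-1).\]

Fix the polyhedron of Lemma \ref{tree}, and then let $\nu>0$ be small. Truncate $a_j$ at the midpoint $u_j=(a_j+a_j')/2$ and at the points $a_j+\nu z_{j,i}$. Let $\Gamma_j$ be the affine map that sends the origin to $u_j$ and the $d$ unit vectors, in order, to the neighbors
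\[a_j+\nu z_{j,0},\ \dots,\ a_j+\nu z_{j,b-1},\ a_j'\]
of $u_j$. The truncations of Lemma \ref{tree} take place in $\{\sum_iy_i<1\}$, so $\Gamma_j$ carries them to truncations at the corner $u_j$ that leave these neighbors in place. Perform them for every $j$. The resulting polytope is simple. Its vertices are the images under $\Gamma_1,\dots,\Gamma_r$ of the vertices in Lemma \ref{tree}, together with at most $C$ others.

For $s,t\in\R^r$ let $\Lambda_{s,t}$ be the linear form with
\[\Lambda_{s,t}(a_j)=s_j+t_j,\qquad\Lambda_{s,t}(a_j')=s_j-t_j,\qquad\Lambda_{s,t}(w)=0,\]
and put $\chi_{s,t}=\chi+\nu\Lambda_{s,t}$. These are all the affine functions with value $\frac54$ at the origin and value $0$ at $w$. Evaluating at $u_j$ and its neighbors shows that
\begin{equation}\label{decouple}
\nu^{-1}\chi_{s,t}(\Gamma_j(y))=s_j+\ell_{t_j}(y)+\nu\,\Lambda_{s,t}\Big(\sum_{i=0}^{b-1}y_iz_{j,i}\Big).
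\end{equation}

For each $j$ choose one of the $b^h$ pairs, and require the right side of \eqref{decouple} to vanish at both of its points. This is a system of $2r$ linear equations in $(s,t)$. At $\nu=0$ it splits into $r$ systems in two unknowns, each with a unique solution by Lemma \ref{tree}. At this solution, for each $j$, the right side of \eqref{decouple} is negative at all but at most $h+d$ vertices $y$, and in particular at the points of all other pairs. There are finitely many choices of pairs. So for small $\nu>0$ all these systems remain uniquely solvable, and all these strict inequalities persist.

For each choice we obtain a hyperplane $\{\chi_{s,t}=0\}$ through $w$ and the $2r$ chosen vertices, with at most $r(h+d)+C$ vertices on its positive side. The $d$ prescribed vertices are affinely independent, since otherwise the system would have a line of solutions. Different choices give different hyperplanes, because the pairs not chosen lie strictly on the negative side.
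\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
For an oriented hyperplane $H$ spanned by vertices of $P$, let $k(H)$ be the number of vertices strictly on its positive side, and put $G(q)=\sum_Hq^{k(H)}$. For $H$ to support $Q$ in a face of dimension $d-1$, with its positive side outward, these $k(H)$ vertices must be deleted. It is enough that, in addition, $d$ given affinely independent vertices on $H$ are sampled. Each such face arises from at most two oriented hyperplanes, so
\begin{equation}\label{G}
\tfrac12(1-q)^d\,G(q)\le\E f_{d-1}(Q)\le G(q).
\end{equation}

The polytope of Lemma \ref{forest} has $G(q)\ge b^{rh}q^{rh+C}=q^C(b^h)^{r-r\beta}$. Taking the largest $h$ with $Cb^h\le n$ proves the lower bound.

For the upper bound fix $0<\gamma<\beta$. By \eqref{G} and the upper bound theorem, $G(b^{-\gamma})=O(n^r)$. By \eqref{G} and Theorem \ref{sub}, $G(b^{-1-\gamma})=O(n)$. The implied constants depend only on $d$ and $\gamma$. H\"older's inequality gives
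\[G(b^{-\beta})\le G(b^{-\gamma})^{1-(\beta-\gamma)}\,G(b^{-1-\gamma})^{\beta-\gamma}=O\big(n^{r-(r-1)(\beta-\gamma)}\big),\]
and $\gamma$ can be taken arbitrarily small.
\end{proof}

\section{Approximation of the sphere}

We return to the notation of Section \ref{sec:all}. The Hausdorff distance is governed by the largest holes of $X$ and $W$.

\begin{proof}[Proof of Theorem \ref{hausdorff}]
Put $t=(\log(pm)/(pm))^{1/(d-1)}$. By Claim \ref{holes}, for a large constant $K$, with high probability $g_X\le Kt$ and $g_W\le Kt$ on all of $S$. By \eqref{rho}, the support function of $Q$ then lies between $\cos(Kt)$ and $1/\cos(Kt)$. This proves the upper bound.

Conversely, suppose that the Hausdorff distance is $\eta<1/2$. Then every $v\in W$ has $|v|\le1+\eta$, and for every $u\in S$ some $v\in W$ has $\langle v,u\rangle\ge1-\eta$. For this $v$, both $\angle(u,v)$ and $g_X(v)=\rho(v)$ are at most $C\sqrt\eta$. So $g_W$ and $g_X$ are at most $C\sqrt\eta$ everywhere. It remains to show that, for a small constant $\kappa$, with high probability some cone of angle $\kappa t$ misses $X$ or misses $W$.

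Take $J\ge c(\kappa t)^{-(d-1)}$ disjoint cones of angle $\kappa t$, and note that $J(pm)^{-1/2}\to\infty$. If $p>1/2$ and $\kappa$ is small, each cone misses $X$ with probability at least $(pm)^{-1/2}$. These events are pairwise negatively correlated, so Chebyshev's inequality shows that one of them occurs with high probability.

Now let $p\le1/2$. By \eqref{varV}, with high probability $|V|\le2F(d)m$. Then at least half of the cones contain at most $4F(d)m/J\le C\kappa^{d-1}\log(pm)/p$ points of $V$ each. Since $1-p\ge e^{-2p}$, given $X$ these cones miss $W$ independently, each with probability at least $(pm)^{-1/2}$ if $\kappa$ is small. With high probability one of them does.
\end{proof}

\section{Concluding remarks}

Inserting the numerically known distribution of $N$ (see \cite{Hilhorst}) into Theorem \ref{three} gives $p_0\approx0.59$, where $Q$ has about $1.5\,m$ facets. These two values are numerical estimates and are not part of the theorem. For $d\ge4$ we have no closed formula for $\varphi_{d-1}$ on $(0,1)$, and we do not know whether $p\,\varphi_{d-1}(p)$ is concave. It is also natural to ask for a variance lower bound and a central limit theorem, like those proved in \cite{RS} for $P_1(d,m)$.

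For general simple polytopes, \eqref{G} and the monotonicity of $G$ show that the linear bound holds for every $q<q_c(d)$, so $q_c(d)$ is a true threshold. The two bounds in \eqref{qc} are asymptotically equal as $d\to\infty$, but they do not determine $q_c(d)$ in any fixed dimension. In the first open case they give $1/3\le q_c(4)\le1/\sqrt3$.

\end{document}
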